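\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\PGL}{PGL}

\newtheoremstyle{dash}{\medskipamount}{\medskipamount}{\itshape}{}{\bfseries}{.---}{.3em}{}
\newtheoremstyle{dashrm}{\medskipamount}{\medskipamount}{}{}{\bfseries}{.---}{.3em}{}
\theoremstyle{dash}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem*{prop*}{Proposition}
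\theoremstyle{dashrm}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\num}{\par\medskip\noindent\refstepcounter{lemma}\textbf{(\thelemma)}\ }
\newcommand{\step}[1]{\num\textit{#1}.---}

\begin{document}

\begin{center}
{\large\textbf{Characterization of cones and of flat projective bundles}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Introduction}

Let $X$ be a \emph{normal} complex projective variety and let $T_X$ be its sheaf of derivations. A coherent sheaf $\cE$ on $X$ is \emph{nef} (resp.\ \emph{strictly nef}) if, for every non-constant morphism $f$ from a smooth projective curve to $X$, every invertible quotient of $f^*\cE$ has degree $\ge 0$ (resp.\ $>0$). We classify the pairs $(X,\cE)$ where $\cE\subset T_X$ is a non-zero strictly nef subsheaf.

Suppose first that $\cE$ is invertible. Extending the theorem of Wahl \cite{Wa83} on the ample case, Druel proved that $X$ is a cone as soon as the vector fields of $\cE$ have a common zero \cite{Dr04}. When they have none, he obtained a $\PP^1$-bundle if $X$ is smooth or is a surface.

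In higher rank the known results mostly concern smooth varieties. A manifold with an ample subsheaf $\cE\subset T_X$ is a projective space. This is due to Mori \cite{Mo79} for $\cE=T_X$, to Andreatta and Wi\'sniewski \cite{AW01} for $\cE$ locally free, and to Liu \cite{Li19} in general (\emph{see} also \cite{AKP08}). The result closest to ours is that of Liu, Ou and Yang \cite{LOY}: if $X$ is \emph{smooth} and $\cE$ is strictly nef and \emph{locally free}, then $X$ is a projective bundle over a hyperbolic manifold. On normal varieties, Sieder treated the case where $T_X$ itself is ample \cite{Sie}, and cones were characterized by foliations of maximal index in \cite{AD14} and \cite{Ho14}.

We make no assumption on the singularities of $X$, on those of $\cE$, on its rank or on its zeros. A \emph{fibration} is a surjective morphism of normal projective varieties with connected fibres. A $\PP^k$-bundle over $T$ is \emph{flat} if it is defined by a representation $\pi_1(T)\to\PGL_{k+1}(\CC)$.

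\begin{theorem*}
Let $X$ be a normal complex projective variety and let $\cE\subset T_X$ be a strictly nef coherent subsheaf of rank $r\ge1$. Then $\cE$ is locally free. Moreover, there are a fibration $\varphi:X\to T$ onto a Kobayashi hyperbolic variety, possibly a point, and a subvariety $\Sigma\subset X$ which is a flat projective bundle over $T$, such that one of the following holds.
\begin{enumerate}
\item[\rm(A)] $X=\Sigma$ is a $\PP^r$-bundle over $T$ and $\cE=T_{X/T}$.
\item[\rm(B)] $\Sigma$ is a $\PP^{r-1}$-bundle over $T$ and $X$ is a relative cone with vertex $\Sigma$, in the following sense. There are a fibration $g:Y\to T$, an exact sequence of vector bundles
$$0\to\cO_Y\to G\to M\to0\qquad\text{with}\qquad\Lambda:=\PP_Y(M)\simeq Y\times_T\Sigma,$$
and a $T$-morphism $q:Z:=\PP_Y(G)\to X$ which induces the projection $\Lambda\to\Sigma$ and an isomorphism $Z\setminus\Lambda\simeq X\setminus\Sigma$. One has $q^*\cE=T_{Z/Y}(-\log\Lambda)$. \'Etale locally on $T$, there is a $g$-ample line bundle $N$ such that, with $R=\bigoplus_{m\ge0}g_*N^{\otimes m}$,
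$$X=\Proj R[x_1,\dots,x_r],\qquad \Sigma=\{R_+=0\},\qquad \cE=\bigoplus_{i=1}^r\cO_X(1)\,\frac{\partial}{\partial x_i}.$$
\end{enumerate}
\end{theorem*}

The proof studies the family of leaves of $\cE$, as in \cite{Dr04}. A result of Araujo, Druel and Kov\'acs shows that the general leaves are images of $\PP^r$. We prove that they do not degenerate, and then determine exactly what the evaluation morphism contracts. The final step, on flatness and hyperbolicity, follows the method of \cite{LOY}.

When $T$ is a point, the variety in (B) is the \emph{cone over $(Y,N)$ with vertex $\PP^{r-1}$}.

\begin{cor*}
Let $X$ and $\cE$ be as in the theorem.
\begin{enumerate}
\item[\rm(1)] If $\cE$ is ample, or if $\pi_1(X)$ is virtually solvable, then either $(X,\cE)\simeq(\PP^r,T_{\PP^r})$, or $X$ is a cone with vertex $\PP^{r-1}$ and $\cE\simeq\cO_X(1)^{\oplus r}$.
\item[\rm(2)] If $r=1$, then $X$ is a cone with vertex a point when the vector fields of $\cE$ have a common zero, and a flat $\PP^1$-bundle otherwise.
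\item[\rm(3)] If $r=\dim X$, for instance if $\cE=T_X$, then $X\simeq\PP^r$.
\end{enumerate}
\end{cor*}

Assertion (1) contains the theorem of Andreatta and Wi\'sniewski for all normal varieties, and (2) contains the theorem of \cite{Dr04}.

To complete the classification we say which of the pairs above are strictly nef. A line subbundle or an invertible quotient of a vector bundle $V$ on a curve is called \emph{neutral} if its degree is the slope of $V$.

\begin{prop*}
Let $(X,\cE)$ be as in {\rm(A)} or {\rm(B)}, where now $T$ is any normal projective variety and $\Sigma\to T$ any projective bundle. Then $\cE$ is strictly nef if and only if, for every non-constant morphism $B\to T$ from a smooth projective curve, one has $\Sigma\times_TB=\PP_B(V)$ with $V$ semistable, and:
\begin{itemize}
\item in case {\rm(A)}, no neutral subbundle of $V$ lies in the kernel of a neutral quotient;
\item in case {\rm(B)}, $\deg M_B\le0$ for every lifting $B\to Y$; and if $V$ has a neutral subbundle, then it has no neutral quotient, and there is no lifting for which $\deg M_B=0$ and $G_B\to M_B$ splits.
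\end{itemize}
\end{prop*}

For $r\ge2$, every fibration $g$ over a curve of genus $\ge2$ occurs in (B) (\emph{see} Example \ref{ex}). Thus $\varphi$ need not be locally trivial, in contrast with the smooth case and with rank one.

\section{Subsheaves of the tangent sheaf}

\num Varieties are integral. The letter $B$ denotes a smooth connected projective curve, and subscripts denote base change. We write $\PP(V)$ for the space of rank one quotients of $V$. Projective bundles are only assumed \'etale locally trivial; over a curve they are of the form $\PP_B(V)$.

We call a coherent sheaf $\cE$ \emph{positive} if it is nef and if every invertible quotient of $f^*\cE$ has degree $>0$ for every non-constant $f:\PP^1\to X$. Strictly nef sheaves are positive. Nefness is preserved by quotients, pull-backs and exterior powers, and positivity by quotients and finite pull-backs.

Given $q:Z\to X$, a vector field $\tilde v$ on $Z$ \emph{lifts} a vector field $v$ on $X$ if $\tilde v(q^*u)=q^*(vu)$ for all local functions $u$. A normal variety has a projective resolution, an isomorphism over the smooth locus, to which all local vector fields lift (\emph{see} \cite{GKK10}, Corollary 4.7). We call it the \emph{equivariant resolution}.

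\begin{lemma}\label{lift}
Let $Z$ be a normal variety and let $(p,q):Z\to Y\times X$ be finite and birational onto its image. Let $v$ be a vector field on an open set $U\subset X$. A $p$-vertical lift of $v$ on a non-empty open subset of $q^{-1}(U)$ extends to $q^{-1}(U)$.
\end{lemma}

\begin{proof}
The derivation $(0,v)$ of $\cO_{Y\times U}$ preserves the ideal of the image of $Z$ generically, hence everywhere, because this ideal is prime. The induced derivation of the image extends to its normalization by \cite{Se66}.
\end{proof}

\num Let $\PP^d$ be the space of lines of a vector space $V$, so that $T_{\PP^d}(-1)=(V\otimes\cO)/\cO(-1)$. A subspace $W\subsetneq V$ defines a linear subspace $[W]\subset\PP^d$ and a subsheaf $W\otimes\cO(1)\subset T_{\PP^d}$. A non-zero form $\lambda\in V^*$, with hyperplane $H_\lambda$, defines a surjection $T_{\PP^d}\to\cO_{H_\lambda}(1)$ with kernel
$$T_{\PP^d}(-\log H_\lambda)=\ker\lambda\otimes\cO(1).$$
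For ample sheaves the next lemma is known (\emph{see} \cite{AW01}, \cite{AKP08}).

\begin{lemma}\label{Pd}
A non-zero positive subsheaf $\cD\subset T_{\PP^d}$ is either $T_{\PP^d}$ or $W\otimes\cO(1)$ for some $W\subsetneq V$.
\end{lemma}

\begin{proof}
The case $d=1$ is clear, so let $d\ge2$. If $\cD\to\cO_{H_\lambda}(1)$ is onto at one point, then by positivity it is onto along every line of $H_\lambda$ through that point. This map is therefore zero or surjective. Let $\Delta\subset V^*$ consist of $0$ and of the forms for which it is zero.

For $x\in\PP^d$, let $D_x\subset V$ be the preimage of the image of $\cD(-1)$ in $V/x$. We have just shown that $\Delta\cap x^\perp=D_x^\perp$. Since any two forms have a common zero, $\Delta$ is a linear subspace. Put $W=\Delta^\perp$, so that $D_x=W+x$ for all $x$.

If $W=V$, then $\cD=T_{\PP^d}$. Otherwise choose $0\ne\lambda\in\Delta$. The subsheaves $\cD$ and $W\otimes\cO(1)$ of $\ker\lambda\otimes\cO(1)$ agree generically and the second is saturated, so $\cD\subset W\otimes\cO(1)$. On a line $\ell$ joining a given point to a general one, the image of $\cD$ is an ample subsheaf of $W\otimes\cO_\ell(1)$ of full rank, hence the whole bundle. Thus $\cD=W\otimes\cO(1)$.
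\end{proof}

A morphism $f:\PP^k\to X$ is called \emph{simple} if it is finite and if $f\circ\gamma\ne f$ for all $\gamma\ne1$ in $\PGL_{k+1}$.

\begin{lemma}\label{lines}
{\rm(1)} Let $\cE$ be positive and let $u:\PP^1\to X$ have degree $m$ onto its image, with $m=0$ if $u$ is constant. Every locally free quotient of $u^*\cE$ of rank $r$ has degree $\ge mr$.

{\rm(2)} A finite morphism $f:\PP^k\to X$ which maps every line birationally onto its image is simple.
\end{lemma}

\begin{proof}
(1) If $m=0$, then $u^*\cE$ is trivial. Otherwise, factor $u$ through the normalization of its image: modulo torsion, $u^*\cE$ is a sum of bundles $\cO(ma_i)$ with $a_i\ge1$.

(2) If $f\circ\gamma=f$, then $\gamma$ has finite order and is diagonalizable. If $\gamma\neq1$, two eigenvectors with distinct eigenvalues span a line on which $\gamma$ acts non-trivially.
\end{proof}

\section{Families over a curve}

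We show here that the leaves do not degenerate. A \emph{relative hyperplane} in a $\PP^r$-bundle is an effective Cartier divisor which cuts out a hyperplane on every fibre.

\begin{prop}\label{degen}
Let $\cE\subset T_X$ be positive of rank $r$. Let $B^\circ\subset B$ be a dense open set and let $f:P^\circ=B^\circ\times\PP^r\to X$ be finite and birational onto its image on every fibre. Assume that the local sections of $\cE$ lift to vertical vector fields on $P^\circ$, and that the sheaf $\cQ$ generated by the lifts is $T_{P^\circ/B^\circ}$, or $T_{P^\circ/B^\circ}(-\log\Lambda^\circ)$ for a relative hyperplane $\Lambda^\circ$. Then, after replacing $B$ by a finite cover, $P^\circ$ extends to a $\PP^r$-bundle $P\to B$, and $f$ to a morphism $P\to X$ which is simple on every fibre.
\end{prop}

The first case below is a variant of the result of H\"oring and Novelli on degenerations of projective spaces \cite{HN13}, for which we give a direct argument. The second adapts the computation of \cite{Dr04}, Proposition 2.1.

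\begin{proof}
Let $W$ be the normalization of the closure of the image of $P^\circ$ in $B\times X$. Then $W_{B^\circ}=P^\circ$, and the fibres of $W\to B$ are finite over $X$. After a finite base change they are reduced. The degree $\delta$ of $\cQ$ on a line is $r$ or $r+1$.

\medskip\noindent\emph{First case: $\delta<2r$.} Consider a finite cover $B'\to B$, a smooth projective surface $S\to B'$, and a $B$-morphism $S\to W$ which maps the general fibre isomorphically onto a line. We claim:
\begin{quote}
$(*)$ in each fibre of $S\to B'$, at most one component is not contracted in $X$, and it maps birationally onto its image.
\end{quote}
Indeed, after blowing up points of the special fibres, the rational map from $S$ to the Grassmannian of rank $r$ quotients of $\cE$ defined by $\cQ$ is a morphism. Then $\cQ$ extends to a locally free quotient of the pull-back of $\cE$. It has degree $\delta<2r$ on each fibre, and the components of the fibres are smooth rational curves. So $(*)$ follows from Lemma \ref{lines}(1).

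Fix $0\in B$, and let $w_1\ne w_2$ be points of $W_0$. For a suitable cover $(B',0')\to(B,0)$, there are $B$-morphisms $B'\to W$ taking $0'$ to $w_1$ and to $w_2$. The lines joining them give a surface $S$ as above. By $(*)$, the image of the connected fibre $S_{0'}$ is an \emph{irreducible} curve $C\subset W_0$ through $w_1$ and $w_2$. It follows that $W_0$ is irreducible.

We now work over $\cO_{B,0}$, with uniformizer $t$. Let $D\subset W$ be the closure of a hyperplane of the generic fibre. The module $H^0(W,\cO_W(D))$ is free of rank $r+1$; let $e_0,\dots,e_r$ be a basis, viewed as rational functions. As $W_0$ is integral, an element of this module which vanishes on $W_0$ is divisible by $t$. Hence the restrictions of the $e_i$ to $W_0$ are linearly independent over $\CC$. The $e_i$ define a map
$$\psi:W\dashrightarrow\PP^r_{\cO_{B,0}}$$
which is an isomorphism on generic fibres, and the closure $\Theta\subset\PP^r$ of $\psi(W_0)$ lies in no hyperplane.

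Take $w_1,w_2$ general, so that $\psi$ is defined at these points with distinct values. Blowing up $S$, we may assume that $\psi$ induces a morphism $S\to\PP^r$. The image of $S_{0'}$ is a limit of lines, so it is a line. It contains the image of $C$, which is irreducible and contains $\psi(w_1)$ and $\psi(w_2)$. This line is therefore contained in $\Theta$. So $\Theta$ contains its general secant lines, and $\Theta=\PP^r$.

The local ring of $W$ along $W_0$ thus dominates that of $\PP^r_{\cO_{B,0}}$ along its special fibre. These discrete valuation rings have the same fraction field, so they are equal, and $\psi$ is an isomorphism in codimension one. An ample line bundle on $W$ corresponds to some $\cO(e)$ with $e>0$, with the same ring of sections. Hence $\psi$ is an isomorphism.

So $P=W$ is a $\PP^r$-bundle. Every line in a fibre belongs to a family of lines as above, and we conclude by $(*)$ and Lemma \ref{lines}(2).

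\medskip\noindent\emph{Second case: $r=1$ and $\delta=2$.} Let $S$ be the equivariant resolution of the surface $W$ and let $h:S\to X$ be the natural map. Let $\pi:S\to P$ be a birational $B$-morphism onto a $\PP^1$-bundle, and put $H=-K_{P/B}$, so that $H^2=0$. By Lemma \ref{lift} the sections of $\cE$ lift to $S$. Composing with $d\pi$ gives a map $h^*\cE\to\pi^*T_{P/B}$, which is surjective over $B^\circ$. After blowing up $S$, its image is a line bundle $N=\pi^*H-D$, where $D$ is effective and vertical. Since $N$ is nef,
$$0\le N^2\le N\cdot\pi^*H=-D\cdot\pi^*H\le0.$$
So $D$ is $\pi$-exceptional and $D^2=N^2=0$, whence $D=0$.

The $\pi$-exceptional curves are rational and have $N$-degree $0$. By positivity $h$ contracts them, so $f$ extends to $P$. It is finite on each fibre, since the degree of an ample divisor of $X$ on the fibres is constant. The sections of $\cE$ lift to $P$ outside a finite set, hence everywhere, and the lifts generate $T_{P/B}$ because $D=0$.

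Suppose that $f|_{P_0}$ is invariant under an automorphism of order $m\ge2$, written $w\mapsto\zeta w$ in a suitable coordinate. The germs at $w=0$ of functions pulled back from $X$ are series in $w^m$, not all constant. They are preserved by a vector field which does not vanish at $w=0$. This is absurd, since such a field lowers a positive order of vanishing by exactly one.
\end{proof}

\section{Projective bundles}

\num\label{bundles} If $P\to B$ is a $\PP^k$-bundle, $k\ge0$, then $(-K_{P/B})^{k+1}=0$.

Let $p:Z\to Y$ be a $\PP^r$-bundle with a relative hyperplane $\Lambda$, and put $G=p_*\cO_Z(\Lambda)$. The equation of $\Lambda$ gives an exact sequence $0\to\cO_Y\to G\to M\to0$, with $Z=\PP_Y(G)$ and $\Lambda=\PP_Y(M)$. By the Euler sequence,
$$T_{Z/Y}(-\log\Lambda):=\ker\bigl(T_{Z/Y}\to\cO_\Lambda(\Lambda)\bigr)\simeq p^*M^*\otimes\cO_Z(\Lambda).$$
The restriction of this bundle to $\Lambda$ is an extension of $T_{\Lambda/Y}$ by $\cO_\Lambda$. In particular its determinant is $-K_{\Lambda/Y}$.

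\begin{lemma}\label{ideal}
Let $P\to B$ be a $\PP^k$-bundle and let $I\subset\cO_P$ be an ideal whose zero set lies in finitely many fibres. If $I\otimes\cO_P(-K_{P/B})$ is nef, then $I=\cO_P$.
\end{lemma}

\begin{proof}
On the blow-up of $I$, let $D$ be the effective Cartier divisor defined by $I$ and let $H$ be the pull-back of $-K_{P/B}$. Then $N=H-D$ is nef. So is $H$, because the curves contained in $D$ are vertical. Now
$$0\le N^{k+1}=N^{k+1}-H^{k+1}=-\sum_{i=0}^kD\cdot H^i\cdot N^{k-i},$$
and each $D\cdot H^i\cdot N^{k-i}$ is $\ge0$, hence zero. So $D\cdot(N+mH)^k=0$ for all $m$. But $D$ is vertical and $N+mH$ is ample over $B$ for $m\gg0$. Therefore $D=0$.
\end{proof}

\begin{prop}\label{extend}
Let $p:Z\to Y$ be a $\PP^r$-bundle over a normal projective variety. Let $\cF$ be a nef sheaf on $Z$, positive on each fibre, and let $u:\cF\to T_{Z/Y}$ be a morphism. Let $Y^\circ\subset Y$ be a dense open set.
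\begin{enumerate}
\item[\rm(A)] If $u$ is surjective over $Y^\circ$, it is surjective.
\item[\rm(B)] If its image over $Y^\circ$ is $T_{Z/Y}(-\log\Lambda^\circ)$ for a relative hyperplane $\Lambda^\circ$, then $\Lambda^\circ$ extends to a relative hyperplane $\Lambda\subset Z$ and the image of $u$ is $T_{Z/Y}(-\log\Lambda)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $y\in Y$, and choose a curve $B\to Y$ whose image contains $y$ and meets $Y^\circ$. In case (A), put $P=Z_B$ and $\cT=T_{Z_B/B}$. In case (B), the pull-back of $\Lambda^\circ$ extends to a relative hyperplane $P\subset Z_B$, and we put $\cT=T_{Z_B/B}(-\log P)$. In both cases $u$ induces a map $u_B:\cF_B\to\cT$; in case (B) this holds because a map to the line bundle $\cO_P(P)$ which vanishes at the generic point of $P$ is zero.

We have $\det\cT|_P=-K_{P/B}$. Lemma \ref{ideal}, applied to the image of $\wedge^r u_B|_P$, shows that $u_B$ is surjective at all points of $P$. This proves (A).

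In case (B), every line $\ell$ in a fibre meets $P$. The image of $\cF_B$ in $\cT|_\ell\simeq\cO(1)^{\oplus r}$ thus has rank $r$. It is ample, so it is the whole bundle, and $u_B$ is surjective. Consequently, for every $y\in Y$, the restriction of $\operatorname{coker}u$ to $Z_y$ is the normal bundle of a hyperplane $\Lambda_y$. Its Hilbert polynomial is constant, so $\operatorname{coker}u$ is flat over $Y$. The image of $u$ is then flat over $Y$, with restrictions $T_{Z_y}(-\log\Lambda_y)$, so it is locally free. The determinant of its inclusion in $T_{Z/Y}$ defines a relative hyperplane $\Lambda$ extending $\Lambda^\circ$. As above, $u$ factors through $T_{Z/Y}(-\log\Lambda)$, and it is onto this bundle on each fibre.
\end{proof}

\begin{lemma}\label{moduli}
Let $X$ be a projective variety and $k\ge0$. There is a disjoint union $\cM_k$ of quasi-projective schemes with the following properties.
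\begin{enumerate}
\item[\rm(1)] It carries a $\PP^k$-bundle with a morphism to $X$ which is simple on the fibres. Every such family over a variety $Y$ is induced by a unique morphism $Y\to\cM_k$.
\item[\rm(2)] A morphism $B\to\cM_k$ is constant if and only if the image in $X$ of the induced family has dimension $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\cM_0=X$, and let $k\ge1$. Embed $X$ in $\PP^n$. The morphisms $f:\PP^k\to X$ given by forms of degree $e\ge1$ form a locally closed subscheme of the projective space of $(n+1)$-tuples of such forms. For a linear projection $\lambda:\PP^n\dashrightarrow\PP^k$, the resultant of $\lambda\circ f$ is an $\mathrm{SL}_{k+1}$-invariant form. The open set $U_\lambda$ where it does not vanish is affine, and consists of the $f$ whose image misses the centre of $\lambda$.

These open sets form a covering, and all stabilizers are finite. So all points are stable, and there is a quasi-projective geometric quotient by $\PGL_{k+1}$, in which the images of the $U_\lambda$ are affine (\emph{see} \cite{MFK94}, Theorem 1.10). By the slice theorem \cite{Lu73}, the simple morphisms form an open set on which the quotient map is a principal bundle. Let $\cM_k$ be the union over $e$ of the bases of these bundles. The associated $\PP^k$-bundle satisfies (1) by \'etale descent.

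If the family over $B$ has a $k$-dimensional image, this image misses the centre of some $\lambda$. Then $B$ maps to an affine scheme, hence to a point. The converse is clear.
\end{proof}

\section{Proof of the results}

\num Let $X$ be a normal projective variety, $A$ an ample divisor, and $\cE\subset T_X$ a strictly nef subsheaf of rank $r\ge1$. Let $\pi:\tilde X\to X$ be the equivariant resolution. The image $\cD$ of $\pi^*\cE\to T_{\tilde X}$ is nef of rank $r$.

\step{Existence of rational curves}\label{uniruled}We show that $\tilde X$ is uniruled. We use the following facts about a saturated subsheaf $\cF\ne0$ of the tangent bundle of a non-uniruled projective manifold.
\begin{itemize}
\item Its degree with respect to any polarization is $\le0$ (\emph{see} \cite{Mi87a}, Corollary 8.6).
\item If $c_1(\cF)=0$, it is an involutive subbundle (\emph{see} \cite{LPT18}, and \cite{PT13}, Lemma 2.1).
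\item If moreover $c_2(\cF)=0$, a finite \'etale cover has a meromorphic fibration whose general fibre is an abelian variety, to which $\cF$ is tangent and on which it is a linear foliation (\emph{see} \cite{PT13}, \S1.3).
\end{itemize}
Assume that $\tilde X$ is not uniruled, and let $\cF$ be the saturation of $\cD$. Choose a smooth projective modification $\mu:X'\to\tilde X$ such that $\cD'=\mu^*\cD/\text{torsion}$ is locally free. Then $\det\cD'=\mu^*\det\cF-E$ is nef, with $E$ effective. So $\det\cF$ is pseudo-effective of degree $\le0$, hence numerically trivial. Then $-E$ is nef and $E=0$.

It follows that $\cF$ is a subbundle, that $\cD'=\mu^*\cF$, and so that $\cD=\cF$. A nef bundle with $c_1=0$ has $c_2=0$ (\emph{see} \cite{DPS94}, Corollary 1.19). By the third fact, $\cD$ becomes trivial on a curve through a general point. This curve is not contracted by $\pi$, which contradicts the strict nefness of $\cE$.

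\medskip
From (\ref{leaves}) to (\ref{cone}) we only use that $X$ is uniruled and that $\cE$ is positive.

\step{The variety of leaves}\label{leaves}A general member of a minimal covering family of rational curves on $\tilde X$ is not contracted by $\pi$. It also avoids the locus, of codimension $\ge2$, where $\cD$ is not locally free. So $\cD$ restricts to an ample bundle on it. Under this hypothesis, Proposition 2.7 of \cite{ADK08} provides a dense open set $\tilde X^\circ\subset\tilde X$ and a $\PP^d$-bundle $\tilde X^\circ\to S$ such that $\cD|_{\tilde X^\circ}\subset T_{\tilde X^\circ/S}$.

Shrink $S$ so that it is smooth and $T_{\tilde X^\circ/S}/\cD$ is flat over it. The fibres $\PP^d$ are finite over $X$, so Lemma \ref{Pd} applies to the restrictions $\cD_s\subset T_{\PP^d}$. There are two cases.
\begin{enumerate}
\item[(A)] $\cD_s=T_{\PP^d}$ for all $s$, and $d=r$. We put $Y^\circ=S$ and $Z^\circ=\tilde X^\circ$.
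\item[(B)] $\cD_s=W_s\otimes\cO(1)$ for all $s$, with $\dim W_s=r\le d$. As $W_s=H^0(\cD_s(-1))$, the spaces $[W_s]$ form a projective subbundle. Let $Y^\circ\to S$ be the bundle of $r$-planes containing $[W_s]$, let $Z^\circ\to Y^\circ$ be the universal plane, and let $\Lambda^\circ\subset Z^\circ$ be the relative hyperplane given by the $[W_s]$.
\end{enumerate}
In both cases $Z^\circ\to X$ is birational and the sections of $\cE$ lift to vertical vector fields on $Z^\circ$. The lifts generate $T_{Z^\circ/Y^\circ}$ in case (A) and $T_{Z^\circ/Y^\circ}(-\log\Lambda^\circ)$ in case (B).

After shrinking $Y^\circ$, the fibres map birationally onto pairwise distinct subvarieties of $X$. We get an injective morphism $Y^\circ\to\cM_r$. By Proposition \ref{degen}, every curve in $Y^\circ$ has all its limit points in $\cM_r$, so the closure of the image is projective. Let $Y$ be its normalization, in which we may assume that $Y^\circ$ is open, and let
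$$Y\xleftarrow{\ p\ }Z\xrightarrow{\ q\ }X$$
be the induced family. Thus $p$ is a $\PP^r$-bundle, and $q$ is birational and finite on the fibres of $p$. In particular $q_*\cO_Z=\cO_X$ and $q$ has connected fibres.

Lemma \ref{lift} gives a map $q^*\cE\to T_{Z/Y}$. By Proposition \ref{extend}, its image $\cE_Z$ is $T_{Z/Y}$ in case (A), and $T_{Z/Y}(-\log\Lambda)$ for a relative hyperplane $\Lambda$ in case (B). In case (A) we put $\Lambda=\emptyset$.

\step{The exceptional locus}\label{exc}Let $z\in Z\setminus\Lambda$, $x=q(z)$ and $y=p(z)$. The lifts of the elements of $\cE_x$ span the tangent space of $Z_y$ at $z$. Hence the pull-back of $u\in\cO_{X,x}$ to $Z_y$ vanishes near $z$ if and only if
$$(v_1\cdots v_m\,u)(x)=0\qquad\text{for all }m\ge0\text{ and all }v_1,\dots,v_m\in\cE_x .$$
So the ideal at $x$ of the irreducible variety $q(Z_y)$, and with it this variety, depends only on $x$.

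If $q$ contracted a curve $C\not\subset\Lambda$, the fibres of $p$ over the curve $p(C)$ would thus sweep out a variety of dimension $r$. This contradicts Lemma \ref{moduli}(2), since $Y\to\cM_r$ is finite. By Zariski's main theorem, $q$ induces an isomorphism $Z\setminus\Lambda\simeq X\setminus q(\Lambda)$.

In case (A) we put $T=Y$ and $\Sigma=X=Z$, and we have $\cE=T_{X/T}$. Until the end of (\ref{cone}) we assume that we are in case (B), and we define $G$ and $M$ as in (\ref{bundles}).

\step{The vertex}\label{vertex}The bundle $\cE_Z$ has degree $r$ on each line in a fibre of $p$. By Lemma \ref{lines}, these lines map birationally onto their images, and the morphisms $\Lambda_y\to X$ are simple. Let $g:Y\to T$ be the Stein factorization of the resulting morphism $Y\to\cM_{r-1}$. Let $\Sigma\to T$ be the induced $\PP^{r-1}$-bundle and $\iota:\Sigma\to X$ its morphism to $X$. Then $\Lambda=Y\times_T\Sigma$, and $q|_\Lambda$ is the projection followed by $\iota$.

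The divisor $H=\det\cE_Z$ is nef. If $e>0$ is the degree of $q^*A$ on lines, then
$$q^*A\sim_\QQ\tfrac erH+p^*D$$
for a $\QQ$-Cartier divisor $D$ on $Y$. For every curve $B\to Y$ we have $H^r\cdot\Lambda_B=0$ by (\ref{bundles}), so
$$(q^*A)^r\cdot\Lambda_B=re^{r-1}\deg D_B .$$
Thus $D$ is nef and, by Lemma \ref{moduli}(2), it has degree zero exactly on the curves contracted by $g$.

If $q$ contracts a curve $C$, it follows that $H\cdot C=p^*D\cdot C=0$, and that $g\circ p$ contracts $C$. Therefore $g\circ p=\varphi\circ q$ for a fibration $\varphi:X\to T$, and $\iota$ is a $T$-morphism.

\step{Local freeness}\label{free}Let $x\in X$. Choose $v_1,\dots,v_r\in\cE_x$ whose lifts generate $\cE_Z$ at one point of $q^{-1}(x)$. Their exterior product is a section of $H$ near $q^{-1}(x)$. This fibre is connected and $H$ has degree zero on all its curves, so the section vanishes nowhere on it. The lifts thus form a basis of $\cE_Z$ over $q^{-1}(U)$, for some neighbourhood $U$ of $x$, and
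$$\cE|_U\subset(q_*\cE_Z)|_U=\bigoplus_i\cO_U\,v_i\subset\cE|_U .$$
So $\cE$ is locally free and $q^*\cE=\cE_Z$. By (\ref{vertex}), $\det\cE$ is numerically equivalent to $\frac reA$ on the fibres of $\varphi$, hence is $\varphi$-ample.

\step{The cone structure}\label{cone}In this paragraph we replace $T$ by a connected affine \'etale neighbourhood of a point, over which $\Sigma=T\times\PP^{r-1}$. This trivialization is induced by an isomorphism $M\otimes N\simeq\cO_Y^{\oplus r}$, for a line bundle $N$ on $Y$. Put $V=G\otimes N$, so that $Z=\PP_Y(V)$ and
\begin{equation}\label{ext}
0\to N\to V\to\cO_Y^{\oplus r}\to0 .
\end{equation}
Let $L_Z=p^*N\otimes\cO_Z(\Lambda)$ be the tautological bundle. By (\ref{bundles}), $q^*\cE\simeq L_Z^{\oplus r}$. Hence $L=q_*L_Z$ satisfies $\cE\simeq L^{\oplus r}$. It is therefore an ample line bundle, and $q^*L=L_Z$.

We claim that (\ref{ext}) splits. The argument extends the one used for $r=1$ in \cite{Dr04}, which is attributed there to Schr\"oer. Fix $t\in T$, and a point $s\in\PP^{r-1}$ at which the finite morphism $\iota_t:\PP^{r-1}\to X$ is unramified. Let $J\subset\cO_Z$ be the ideal of the section $Y\times\{s\}\subset\Lambda$ of $p$. A linear form is determined by its $1$-jet at a point, so the restriction
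$$V=p_*L_Z\longrightarrow p_*(L_Z/J^2L_Z)$$
is an isomorphism.

Let $\tau$ be a section of $L$ near $\iota(t,s)$. Then $q^*\tau$ is defined along $g^{-1}(U)\times\{s\}$ for some neighbourhood $U$ of $t$, and so gives a section of $V$ on $g^{-1}(U)$. Consider its image in $H^0(g^{-1}(U),\cO_Y^{\oplus r})=\cO_T(U)^{\oplus r}$. The value of this image at $t$ is the linear form on $\PP^{r-1}$ which has the same $1$-jet at $s$ as $\iota_t^*\tau$. Since $\iota_t$ is unramified at $s$, every linear form is obtained. Thus $g_*V\to\cO_T^{\oplus r}$ is surjective at every $t$. As $T$ is affine, the claim follows.

Now $V=N\oplus\cO_Y^{\oplus r}$. With $R=\bigoplus_mH^0(Y,N^{\otimes m})$ we get
$$X=\Proj\bigoplus_mH^0(X,L^{\otimes m})=\Proj\bigoplus_mH^0(Y,\Sym^mV)=\Proj R[x_1,\dots,x_r].$$
The section $\PP_Y(N)$ is disjoint from $\Lambda$, so $q$ embeds it in $X$ and $N$ is ample. Since $R_0=\cO(T)$, the morphism $\iota$ is the closed immersion defined by $R_+$. Finally $\cE=\bigoplus L\,\partial/\partial x_i$, because this equality holds after pull-back to $Z$. This establishes the description (B).

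\step{Flatness}\label{flat}We return to the projective variety $T$ and to both cases. Let $k$ be the relative dimension of $\Sigma\to T$. In case (A) we have $\cE=T_{\Sigma/T}$. In case (B), (\ref{bundles}) gives an exact sequence on $\Lambda$, which descends along the fibration $\Lambda\to\Sigma$ to
$$0\to\cO_\Sigma\to\cE|_\Sigma\to T_{\Sigma/T}\to0 .$$
If $k=0$, then $\cE|_\Sigma$ is trivial and strictly nef, so $T$ is a point. Assume that $k\ge1$. Then $T_{\Sigma/T}$ is strictly nef.

For a curve $B\to T$, write $\Sigma_B=\PP_B(V)$. As $-K_{\Sigma_B/B}$ is nef, $V$ is semistable (\emph{see} \cite{Mi87b}, Theorem 3.1), so $\mathcal{E}nd\,V$ is nef. The Azumaya algebra $\cA$ of $\Sigma\to T$ is therefore numerically flat, that is, nef with nef dual.

By Simpson's theorem, a numerically flat bundle on a projective manifold has a canonical flat holomorphic connection. It is compatible with morphisms of such bundles, with tensor products and with pull-backs (\emph{see} \cite{Si92}, Corollary 3.10 and the discussion following it). On a resolution $\mu:\tilde T\to T$, the flat sections of $\mu^*\cA$ thus form a local system $\mathbf L$ of matrix algebras.

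On a fibre $\mu^{-1}(t)$, the constant sections given by $\cA\otimes\CC(t)$ become flat on a resolution of each component, by compatibility with pull-backs. So $\mathbf L$ is constant on the fibres of $\mu$, which are connected. By proper base change, $\mathbf L$ is the pull-back of the local system $\mu_*\mathbf L$, and $\cA=\mu_*\mathbf L\otimes\cO_T$. Hence $\Sigma$ is defined by a representation $\rho:\pi_1(T)\to\PGL_{k+1}(\CC)$.

\step{Hyperbolicity}\label{hyp}Let $S\to T$ be a non-constant morphism from a projective manifold. We claim that $\rho(\pi_1(S))$ is not virtually solvable. Otherwise, after a finite \'etale cover of $S$, this group fixes a point of $\PP^k$ and a hyperplane through it. Over a curve $B\to S$ which is not contracted in $T$, we get a flat section $\sigma$ of $\Sigma_B$ lying in a flat relative hyperplane. The normal bundle of the latter gives an invertible quotient of $\sigma^*T_{\Sigma/T}$ which is flat, so of degree $0$. This contradicts strict nefness.

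By a theorem of Yamanoi, if a projective manifold contains a Zariski dense entire curve, then every linear representation of its fundamental group has virtually abelian image (\emph{see} \cite{Ya10}, Theorem 1.1). Apply this to a resolution of the Zariski closure of an entire curve in $T$. By the claim, the curve is constant. So $T$ is Kobayashi hyperbolic by Brody's theorem, and the theorem is proved.\qed

\step{Proof of the corollary}(1) It suffices to show that $T$ is a point. If $\cE$ is ample, so is $\det\cE|_\Sigma=-K_{\Sigma/T}$, and $T$ contains no curve by (\ref{bundles}). If $\pi_1(X)$ is virtually solvable, so is its quotient $\pi_1(T)\simeq\pi_1(\Sigma)$, and we apply (\ref{hyp}).

(2) In case (A) the vector fields of $\cE$ have no common zero. In case (B) we have $k=0$, so $T$ is a point by (\ref{flat}), and they all vanish at the vertex.

(3) Here $Y$ is a point, so $q:\PP^r\to X$ is finite and birational, hence an isomorphism.\qed

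\step{Proof of the proposition}In case (A) put $Y=T$ and $Z=X$. The bundle $\cE$ is ample on the fibres of $\varphi$, and every curve in $X$ lifts to $Z$ after a finite cover. It is therefore enough to test $\cE$ on the sections $\sigma$ of $Z_B\to B$, for the curves $B\to Y$ not contracted in $T$. Note that every curve in $T$ lifts to $Y$ after a finite cover, and that neutral subbundles and quotients remain neutral on the cover.

If $\cE$ is nef, so is $-K_{\Sigma/T}$, and $V$ is semistable. In case (B) we then also have
$$0\le(\det q^*\cE)^{r+1}\cdot Z_B=(r\Lambda-p^*\det M)^{r+1}\cdot Z_B=-r^r\deg M_B.$$
So we may assume that $V$ is semistable and, in case (B), that $\deg M_B\le0$.

In case (A), $\sigma$ corresponds to an invertible quotient $V\to Q$, with kernel $K$, and $\sigma^*\cE=K^*\otimes Q$. Its invertible quotients are the bundles $K_1^{-1}\otimes Q$, where $K_1\subset K$ is a line subbundle. Their degree is $\ge0$, with equality exactly when $K_1$ and $Q$ are neutral.

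In case (B), $M_B$ is a twist of $V$. The bundle $\sigma^*q^*\cE=M_B^*\otimes\sigma^*\cO(\Lambda)$ is semistable of slope $\Lambda\cdot\sigma-\frac1r\deg M_B$. If $\sigma$ lies in $\Lambda$, it is given by an invertible quotient of $V$; the slope is $\ge0$, and it is zero exactly when this quotient is neutral. If not, the slope is again $\ge0$, and it is zero exactly when $\deg M_B=0$ and $\sigma$ misses $\Lambda$, that is, splits $G_B\to M_B$. Finally, $\sigma^*q^*\cE$ has an invertible quotient of degree $0$ if and only if its slope is zero and $V$ has a neutral subbundle.\qed

\begin{example}\label{ex}
Let $T$ be a smooth curve of genus $\ge2$ and let $r\ge2$. Let $V$ be the bundle defined by a representation $\pi_1(T)\to\mathrm{SU}(r)$ with dense image; such bundles underlie Mumford's example and the smooth examples of \cite{LOY}. Subgroups of finite index still have dense image, so $V$ is stable on every finite cover of $T$. Let $g:Y\to T$ be any fibration and let $N$ be ample on $Y$. Put
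$$X=\Proj_T\Bigl(\Sym V\otimes\bigoplus_{m\ge0}g_*N^{\otimes m}\Bigr),\qquad\cE=\varphi^*V^*\otimes\cO_X(1).$$
This pair is of type (B), with $M=g^*V\otimes N^{-1}$ and $G=\cO_Y\oplus M$. By the proposition, $\cE$ is strictly nef. If $g$ has a reducible fibre, so does $\varphi$.
\end{example}

\begin{remark}
The results of \cite{Dr04} are stated over any algebraically closed field of characteristic zero. Strict nefness is invariant under extension of algebraically closed fields, as one sees by specializing curves. By the Lefschetz principle our results hold in the same generality, apart from the assertions on flatness, hyperbolicity and $\pi_1$, which are stated only over $\CC$.
\end{remark}

\end{document}
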